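# Hamiltonicity after adding a random 2-factor: the critical window and all minimum degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a uniformly random 2-factor on the vertex set of an $n$-vertex graph $G$. Among graphs with minimum degree at least $\frac12\sqrt{n\log n}+c\sqrt n$, we show that the least probability that $G\cup F$ is Hamiltonian tends to $\Phi(\sqrt2\,c)$, where $\Phi$ is the standard normal distribution function. We deduce this from a theorem covering every minimum degree $\delta\ge1$. In particular, $G\cup F$ is Hamiltonian with high probability whenever $G$ has maximum degree at most $(1-\varepsilon)(2\delta-1)\sqrt{n/\log n}$, and this bound cannot be raised to $(1+\varepsilon)2\delta\sqrt{n/\log n}$.

## 1. Introduction

Throughout, $L=\log n$ is the natural logarithm, "whp" means with probability $1-o(1)$, and $\mathrm{Po}(\lambda)$ denotes a Poisson variable of mean $\lambda$.

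### Previous results

Let $G$ be an $n$-vertex graph and $F$ a uniformly random 2-factor on $V(G)$. The union $G\cup F$ was known to be whp Hamiltonian in the following cases.

* $\delta(G)\ge n^{3/4+o(1)}$, by Espuny Díaz and Girão [5].
* $\delta(G)\ge(1+\varepsilon)\sqrt{n\log n/2}$. This is the main theorem of Draganić and Keevash [4].
* $\delta(G)/\log^3n\to\infty$ and $\Delta(G)=O(\delta(G))$, also by [4].
* $G$ is regular of degree at least 2, by Henderson, Longbrake, Mao and Morawski [6]. This settled a conjecture of [4], where degree 1 is deduced from results on random cubic graphs.

Mao, Yuan and Zhou [9] study the related problem for random factors with bounded components, where the thresholds are linear.

### New results

Fix $\theta>0$. Let $F_\theta$ be the random 2-factor in which each 2-factor with $j$ cycles has probability proportional to $(2\theta)^j$. Then $F_{1/2}$ is the uniform 2-factor $G_{n,2}$. The model $F_1$ is the graph of a uniform permutation conditioned to have no cycles of length 1 or 2. Put
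$$\Psi(m)=\Phi\left(\frac{m^2/n-\frac\theta2\log n}{\sqrt{\theta\log n}}\right).$$

**Theorem 1.** Uniformly over integers $1\le\delta<n$,
$$\min_{G:\ \delta(G)\ge\delta}\mathbb P(G\cup F_\theta\text{ is Hamiltonian})=\Psi(\delta)+o(1).$$
In particular, if $\delta=\sqrt{\theta n\log n/2}+(c+o(1))\sqrt n$, then the minimum tends to $\Phi(\sqrt2\,c)$.

**Theorem 2.** The following hold uniformly over integers $1\le\delta\le\Delta\le n$.

(a) Every $n$-vertex graph $G$ with all degrees in $[\delta,\Delta]$ satisfies
$$\mathbb P(G\cup F_\theta\text{ is Hamiltonian})\ge\Psi\big(n(\delta-\tfrac12)/\Delta\big)-o(1).$$

(b) If $\Delta\ge3\delta$, then for some such graph this probability is at most $\Psi(n\delta/\Delta)+o(1)$.

For the uniform 2-factor, Theorem 2 gives Hamiltonicity whp whenever
$$\Delta\le(1-\varepsilon)(2\delta-1)\sqrt{n/\log n}.$$
It gives examples that are whp non-Hamiltonian whenever $(1+\varepsilon)2\delta\sqrt{n/\log n}\le\Delta\le n$.

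This contains all four results listed above, and replaces bounded degree ratios by ratios of order $\sqrt{n/\log n}$. It determines the threshold for $\Delta$ within a factor $2+o(1)$ for every $\delta$, and asymptotically when $\delta\to\infty$. When $\delta/\sqrt{\log n}\to\infty$ it determines the whole critical window. We do not determine the exact constant for bounded $\delta$.

**Remark on the leading constant.** For $G_{n,2}$, Theorem 1 gives the threshold $\frac12\sqrt{n\log n}$. This is smaller than the lower bound $(1-\varepsilon)\sqrt{n\log n/2}$ stated in [4, Theorem 1.2]. The reason is that [4] identifies $G_{n,2}$ with $F_1$. A 2-factor with $j$ cycles arises from $2^j$ permutations, so the two models differ: $F_1$ has about $\log n$ cycles and $G_{n,2}$ has about $\frac12\log n$. The constant in [4] is correct for $F_1$, and Theorem 1 finds the window in both models.

Both theorems come from a result for a fixed cycle type.

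**Theorem 3.** Let $F^*$ be a 2-regular graph on $n$ vertices with at most $L^2$ cycles, of which $k$ have length less than $\sqrt n\exp(15L^{1/3})$. Let $G$ be an $n$-vertex graph with all degrees in $[\delta,\Delta]$, where $\delta$ is a positive integer, and suppose that
$$m:=n(\delta-\tfrac12)/\Delta\ge\sqrt n.$$
If $F$ is a uniformly random copy of $F^*$ on $V(G)$, then
$$\mathbb P(G\cup F\text{ is Hamiltonian})\ge\mathbb P\big(\mathrm{Po}(m^2/n)\ge k\big)-o(1),$$
where the error term depends only on $n$.

### Method

We first remove the short cycles and then merge the long ones. This scheme goes back to Cooper and Frieze [3] and is used in [6]. Conditioning on the cycle type, and the obstruction behind Theorem 2(b), come from [4].

In the extremal examples, each short cycle uses up an edge of $F$ between two high-degree vertices. To reach the critical window we must spend just one such edge per short cycle, and none on merging. We achieve this by generating the names of a vertex's $F$-neighbours independently of its position in $F^*$. We use the names to find alternating paths and cycles. Their positions are then still almost uniform, which allows the merging.

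## 2. Deduction of Theorems 1 and 2

The Ewens measure gives a permutation with $j$ cycles probability proportional to $\theta^j$. Its expected number of cycles is $\sum_{i<n}\theta/(\theta+i)=O(L)$. Arratia, Barbour and Tavaré [1] proved that, for $s=o(n)$, the numbers of cycles of lengths $1,\dots,s$ are jointly within total variation distance $o(1)$ of independent variables $\mathrm{Po}(\theta/i)$, $1\le i\le s$.

We obtain $F_\theta$ by conditioning on having no cycles of length 1 or 2, an event of probability bounded away from 0. Hence whp $F_\theta$ has at most $L^2$ cycles. Moreover, if $\log s=\frac12L+o(\sqrt L)$, its number of cycles of length less than $s$ is within total variation distance $o(1)$ of a Poisson variable $K$ of mean $\frac\theta2L+o(\sqrt L)$. For independent variables, uniformly in $m\ge0$,
$$\mathbb P\big(\mathrm{Po}(m^2/n)\ge K\big)=\Psi(m)+o(1).\tag{1}$$
This follows from the central limit theorem when $m^2/n=\frac\theta2L+O(\sqrt L)$, and then from monotonicity in general.

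**Proof of Theorem 2(a).** Put $m=n(\delta-\frac12)/\Delta$. If $m<\sqrt n$, then $\Psi(m)=o(1)$. Otherwise condition on the cycle type and apply Theorem 3 and (1). ∎

**Proof of Theorem 2(b).** Take a set $A$ of $a=\lceil n\delta/\Delta\rceil$ vertices, so that $\delta\le a\le n/2$. Join every other vertex to $\delta$ vertices of $A$, running through $A$ cyclically. All degrees then lie in $[\delta,\Delta]$. We may assume $a\le L\sqrt n$, since otherwise $\Psi(n\delta/\Delta)=1-o(1)$.

Let $Z$ be the number of edges of $F_\theta$ inside $A$, and $K'$ the number of its cycles missing $A$. The graph $(G\cup F_\theta)-A$ has $a-Z+K'$ components. So Hamiltonicity requires $Z\ge K'$.

Condition on a cycle type with at most $L^2$ cycles, and regard $A$ as a uniform $a$-subset of a fixed 2-factor. With probability at least $1-1/L$, it misses all cycles of length less than $\sqrt n/L^4$.

We can couple $A$ so that whp it lies in a binomial random subset of density $p=(a+n^{1/3})/n$. Let $X_e$ indicate that the edge $e$ of the 2-factor lies in this subset. By the Chen–Stein bound [2], the total variation distance between $\sum_eX_e$ and $\mathrm{Po}(np^2)$ is at most
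$$\sum_{e\cap f\ne\emptyset}\mathbb EX_e\,\mathbb EX_f+\sum_{|e\cap f|=1}\mathbb E(X_eX_f)=O(np^3)=o(1).$$
Since $np^2=(n\delta/\Delta)^2/n+o(1)$, the result follows from (1). ∎

Theorem 1 is the case $\Delta=n$. Indeed, $\Psi(\delta-\frac12)=\Psi(\delta)+o(1)$ uniformly, and $\Psi(\delta)=1-o(1)$ for $\delta>n/3$.

The rest of the paper proves Theorem 3. We assume throughout that $n$ is large.

## 3. Three lemmas

**Lemma 4.** Let $|V|=|P|=n$. A random process makes a bounded number of *requests* $(v,p)\in V\times P$. For each request, the history specifies one coordinate, and the other coordinate is uniform given the history. Accept a request if neither coordinate occurs in an earlier accepted request. Finally, extend the accepted requests uniformly at random to a bijection $\pi:V\to P$. Then $\pi$ is uniform.

*Proof.* Fix a bijection $\sigma$. When $f$ vertices are unassigned, let $X=1/f!$ if all accepted requests agree with $\sigma$, and let $X=0$ otherwise. A request leaves $X$ unchanged if $X=0$ or if the specified coordinate is already assigned. Otherwise the new value of $X$ has conditional mean
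$$\Big(1-\frac fn\Big)\frac1{f!}+\frac1n\cdot\frac1{(f-1)!}=\frac1{f!}.$$
So $X$ is a martingale. Its final mean is $\mathbb P(\pi=\sigma)$, which therefore equals $1/n!$. ∎

A *dart* of a graph is an ordered pair of adjacent vertices. The next proof uses an elementary count of the kind studied by Kim and Wormald [7].

**Lemma 5.** Let $H$ be a disconnected 2-regular graph on $n$ vertices whose cycles have length at least $t$. Let $(p_1,q_1),\dots,(p_j,q_j)$ be independent uniform darts of $H$, where $j\ge2$. With probability at least $(t-2j^2)/(2jn)$, both of the following hold.

(i) The edges $p_iq_i$ are pairwise disjoint and meet at least two cycles.

(ii) Replacing them by the pairs $q_ip_{i+1}$, with indices modulo $j$, turns the cycles they meet into one cycle.

*Proof.* The first two darts lie in different cycles with probability at least $t/n$. Two given darts intersect with probability $3/n$. So (i) has probability at least $(t-2j^2)/n$.

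Condition on the set $E$ of these edges, assuming (i). Deleting $E$ cuts the cycles it meets into $j$ paths. Pairing the ends of each path gives a perfect matching $S$ on $V(E)$. The matching $Q=\{q_ip_{i+1}\}$ is uniform among those for which the multigraph $E\cup Q$ is one cycle. There are at most $(2j-1)!!$ such matchings, and (ii) holds if $S\cup Q$ is also one cycle.

Build $Q$ one pair at a time, creating no cycle in $E\cup Q$ or $S\cup Q$ before the last step. When $2i\ge4$ points remain, the first of them has at most two forbidden partners, namely the other ends of its paths in these two multigraphs. This leaves at least $2i-3$ choices. The last pair closes both multigraphs into single cycles. Thus (ii) has conditional probability at least $(2j-3)!!/(2j-1)!!>1/(2j)$. ∎

The last lemma is a standard ball-growing estimate; compare Seymour [10]. Loops count as directed cycles.

**Lemma 6.** Let $\ell\ge5L$. A digraph on $\nu\le n$ vertices with no directed cycle of length at most $\ell$ can be made acyclic by deleting at most $15L^2\nu/\ell$ vertices.

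*Proof.* Put $\epsilon=5L/\ell$ and $r=\lfloor\ell/2\rfloor$, so that $(1+\epsilon)^r>n$. We prove the bound $3\epsilon\nu\log\nu$ by induction. The case $\nu\le1$ is trivial.

The out-ball and in-ball of radius $r$ about a vertex meet only in that vertex. So one of them, say the out-ball, has at most $\lfloor(\nu+1)/2\rfloor\le2\nu/3$ vertices. Write $B_i$ for the out-ball of radius $i$. For some $i<r$ we have $|B_{i+1}\setminus B_i|\le\epsilon|B_i|$.

Delete $B_{i+1}\setminus B_i$. Every remaining directed cycle lies inside $B_i$ or outside $B_{i+1}$. By induction, the total number of deletions needed is at most
$$\epsilon|B_i|+3\epsilon|B_i|\log(2\nu/3)+3\epsilon(\nu-|B_i|)\log\nu\le3\epsilon\nu\log\nu.\qquad∎$$

## 4. Set-up for Theorem 3

### Parameters

Put
$$\lambda=m^2/n,\qquad\gamma=L^{-2},\qquad\omega=\exp(L^{1/3}),\qquad N=\omega^3\sqrt n,\qquad d=\min\{\delta,\lceil L^2\rceil\}.$$
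Note that $\omega=n^{o(1)}$ and that $\omega$ exceeds every fixed power of $L$.

We may assume $\lambda\le2L^2$. Otherwise, increase the real number $\Delta$ until $\lambda=2L^2$, and note that $\mathbb P(\mathrm{Po}(2L^2)\ge k)=1-o(1)$.

Let $V=V(G)$. Suppose each vertex $x$ sends weight $d/\deg(x)\le1$ to each neighbour. Then each vertex sends $d$ and receives at most $d\Delta/\delta$. By integrality of flows, there are sets $\Gamma(x)\subseteq N_G(x)$ of size $d$ such that, for all $u$,
$$\mu(u):=\frac{|\{x:u\in\Gamma(x)\}|}{n}\le\beta:=\frac{d\Delta/\delta+1}{n}.$$
Call $\mu(Y)=\sum_{u\in Y}\mu(u)$ the *mass* of $Y$, so that $\mu(V)=d$.

Put $m_0=\lfloor(1-20\gamma)m\rfloor$. We have $m\beta=d-d/(2\delta)+m/n$. Considering the cases $d=\delta$ and $d\ge L^2$ separately gives
$$\beta\le\frac{2L^2}{\sqrt n},\qquad m_0\beta\le d-\tfrac12-9\gamma.\tag{2}$$

If $x_1,x_2$ are independent uniform vertices and $Y\subseteq V$ is fixed, then
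$$\mathbb E\,|(\Gamma(x_1)\cup\Gamma(x_2))\cap Y|=\sum_{y\in Y}\big(2\mu(y)-\mu(y)^2\big)\in[2\mu(Y)-d\beta,\ 2\mu(Y)].\tag{3}$$
Here $d\beta=o(\gamma)$.

We use Azuma's inequality in the following form. If $X_1,\dots,X_s\in[0,2d]$ each have mean at least $\alpha$ given the past, then
$$\mathbb P\Big(\sum_iX_i\le(\alpha-\gamma/2)s\Big)\le\exp(-s/L^9).\tag{4}$$
The corresponding upper-tail bound holds when the means are at most $\alpha$. For a process that stops early, we pad the sequence with constants.

Call $u$ *heavy* if $\mu(u)\ge1/(\omega^2\sqrt n)$, and *light* otherwise. Let $A$ be the set of heavy vertices. Then $|A|\le d\omega^2\sqrt n=o(\gamma N)$. We distinguish two cases and choose parameters $t,\ell,R$ for each.

| | Condition | $t$ | $\ell$ | $R$ |
|---|---|---|---|---|
| Case I | $\mu(V\setminus A)\ge\frac12+\gamma$ | $n/L^{20}$ | $L^5$ | $\lceil\omega\rceil$ |
| Case II | $\mu(V\setminus A)<\frac12+\gamma$ | $\omega^{15}\sqrt n$ | $\omega^5$ | $\lceil\sqrt n/\omega^7\rceil$ |

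In both cases,
$$\omega^{15}\sqrt n\le t\le n/L^{20},\qquad\ell\le\omega^5,\qquad Rt/(\ell n)\ge L^{10}.\tag{5}$$

### Generating $F$

Call the elements of $P=V(F^*)$ *positions*. Distances between positions are measured in $F^*$. Let $b\le L^2$ be the number of cycles of $F^*$ of length less than $t$. In Case II, $b=k$. Choose an edge $p_{2i-1}p_{2i}$ on the $i$th such cycle, and call $p_1,\dots,p_{2b}$ the *root positions*.

Take the following independent random variables:

* uniform vertices $r_1,\dots,r_{2b}\in V$, called *roots*;
* for each $u\in V$, uniform vertices $x_1(u),x_2(u)\in V$;
* for each $u\in V$, a uniform dart $z(u)=(z_0(u),z_1(u))$ of $F^*$.

Let $z_2(u)$ be the neighbour of $z_0(u)$ other than $z_1(u)$.

We first make the requests $(r_j,p_j)$ for $j\le2b$. We next make the requests $(a,z_0(a))$ for $a\in A$. We then *probe* certain vertices, each at most once. To probe $u$, request $(u,z_0(u))$ unless $u\in A$, and then request $(x_1(u),z_1(u))$ and $(x_2(u),z_2(u))$. Thus three requests *belong to* each probed vertex. By Lemma 4 the resulting bijection $\pi$ is uniform, so we may take $F=\pi^{-1}(F^*)$.

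Call the variables $r_j$ and $x_i(u)$ *draws* once they have been requested. The choice of vertices to probe will depend only on the draws, and never on the darts. Let $U$ consist of $A$ and all probed vertices.

A probed vertex is *clean* if none of its three requests repeats the vertex of an earlier request. Otherwise it is *dirty*. This too depends only on the draws. For clean $u$, the triples $\{u,x_1(u),x_2(u)\}$ have size three, are pairwise disjoint, and contain no root.

In Case I, fix a matching of $R$ edges $s_{2i-1}s_{2i}$ of $G$, indexed by $b<i\le b+R$. It exists because a maximal matching has at least $n\delta/(4\Delta)\ge\sqrt n/4$ edges. Let $S_0$ be its vertex set. In Case II, let $S_0=\emptyset$. Every vertex we probe will lie in $A\cup S_0$, or in $\Gamma(\xi)$ for an earlier draw $\xi$.

The successive draws $\xi_1,\xi_2,\dots$ are independent and uniform; extend the sequence with further samples if necessary. For $i\le3N$, call $\xi_i$ *exceptional* if it lies in $A\cup S_0$, or in $\{\xi_j\}\cup\Gamma(\xi_j)$ for some $j\le3N$ with $j\ne i$. The expected number of exceptional draws is $O(dN^2/n)=O(L^2\omega^6)$.

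Suppose $|U|\le N$. Since $x\notin\Gamma(x)$, any draw whose vertex occurs in another request is exceptional. So each dirty vertex either equals an exceptional draw or produces one when probed. By Markov's inequality, whp
$$\text{there are at most }\omega^7\text{ exceptional draws and, if }|U|\le N,\text{ at most }2\omega^7\text{ dirty vertices.}\tag{6}$$

### Initial trees

Fix an element $g(x)\in\Gamma(x)$ for each $x$, and put $s_j=g(r_j)$ for $j\le2b$. From every $s_j$, including those in $S_0$, grow a binary tree of depth $\lceil0.1\log_2n\rceil$. To do so, probe each internal vertex $u$ and give it the children $g(x_1(u))$ and $g(x_2(u))$.

Whp the draws so far and the tree vertices are all distinct, and no draw lies in $A$. Indeed, there are at most $n^{0.1+o(1)}$ draws, and by (2) each causes a first violation with probability at most $n^{-0.4+o(1)}$. If there is a violation, we stop making requests and declare failure.

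From now on, condition on a successful outcome of this stage. Let $T$ be the set of tree vertices and $\Lambda_j$ the set of leaves of the $j$th tree. Then $|T|\le n^{0.1+o(1)}$ and $|\Lambda_j|\ge n^{0.1}$. All internal vertices are clean, and no other vertex has been probed.

## 5. From a plan to a Hamilton cycle

A *link* is a pair $\{u,x_i(u)\}$ with $u$ clean, and $u$ is its *owner*. Links with distinct owners are disjoint.

A *switch* of length $j\ge2$ is a cyclic sequence $y_1y_1'\dots y_jy_j'$ in which the $y_iy_i'$ are links with distinct owners and the $y_i'y_{i+1}$ are edges of $G$.

A *plan* consists of:

1. a set $I$ of links and a set $M$ of disjoint pairs of clean heavy vertices, such that $|I|+|M|\le L^8$ and $z_0(a)z_0(a')\in E(F^*)$ for every $aa'\in M$;
2. a perfect matching $J\subseteq E(G)$ on $V(I)\cup V(M)\cup\{r_1,\dots,r_{2b}\}$, each edge of which meets $V(I)$;
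3. $R$ switches, each of length at most $\ell$.

We require that all links in the plan have distinct owners, none of them in $V(M)$.

Let $\mathcal H$ record all the variables $r_j$ and $x_i(u)$. In Case II it will also record the answers to some questions about the darts. We will ensure the following.

**(★)** For each $u\in U\setminus V(M)$, given $\mathcal H$ and all the other darts, $z(u)$ is uniform on a set of at least $2n-4N$ darts.

Let $\mathcal B$ be the event that there are $a,a'\in A$ with $z_0(a)z_0(a')\in E(F^*)$ such that $z_0(a)$ is a root position or equals $z_0(a'')$ for another $a''\in A$. Then
$$\mathbb P(\mathcal B)\le|A|^2\cdot\frac2n\cdot\frac{|A|+2b}{n}=o(1).$$

**Lemma 7.** Condition on a value of $\mathcal H$ that determines a plan and for which $|U|\le N$ and (★) hold. Then whp either $\mathcal B$ occurs or $G\cup F$ is Hamiltonian.

*Proof.* Every vertex of the plan has an *intended position*, namely the position in the first request containing that vertex. We build a Hamilton cycle on $P$ using the intended positions, and then check that the relevant requests were accepted.

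First reveal the darts of $V(M)$. We may assume that the positions $z_0(a)$, $a\in V(M)$, are distinct and are not root positions, since otherwise $\mathcal B$ occurs. Reveal the other darts of $U$ one at a time. By (★), each is conditionally within total variation distance $2N/n$ of uniform. Also $z_0(u)$ falls in any given set $X$ with conditional probability at most $2|X|/n$.

Call a position *marked* if it is a root position or a previously revealed $z_0(u)$.

*Step 1: removing the short cycles.* Reveal the darts of the owners of $I$. Whp each new $z_0(u)$ lies on a cycle of length at least $t$ and is at distance more than $t+2$ from all marked positions. Indeed, $O(L^8t)$ positions are excluded each time, so the total failure probability is $O(L^{16}t/n)=o(1)$.

Delete from $F^*$ the edges $p_{2i-1}p_{2i}$ and the intended images of $I$ and $M$. Add the intended image of $J$. This gives a 2-regular multigraph $H$.

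After the deletions, each end of the image of a link in $I$ lies on a path with at least $t$ vertices. Every new edge contains such an end, and every cycle of $F^*$ shorter than $t$ has lost an edge. Hence all cycles of $H$ have length at least $t$, and in particular $H$ is simple. It has at most $L^2+|J|\le2L^8$ cycles.

*Step 2: merging.* While $H$ is disconnected, take the next switch and reveal the darts of its owners. Call the switch *successful* if:

* each new $z_0(u)$ is at distance at least 3 from all marked positions; and
* the intended images of its ordered links $(y_i,y_i')$ are darts of $H$ satisfying (i) and (ii) of Lemma 5.

If it is successful, make the replacement in Lemma 5. This merges at least two cycles.

The graph $H$ always contains all but at most $2L^8(\ell+1)\le N$ edges of $F^*$. The intended image of an ordered link is a bijective function of its owner's dart. So these images are jointly within total variation distance $O(\ell N/n)$ of independent uniform darts of $H$. The distance condition fails with probability $O(\ell N/n)$.

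By (5), $\ell^2N=o(t)$. Hence, by Lemma 5, each switch succeeds with conditional probability at least
$$\frac{t-2\ell^2}{2\ell n}-O\Big(\frac{\ell N}{n}\Big)\ge\frac{t}{4\ell n}.$$
We need at most $2L^8$ successes, and $Rt/(4\ell n)\ge L^{10}/4$. Comparison with a binomial variable shows that whp $H$ becomes a Hamilton cycle.

*Step 3: acceptance.* Reveal the remaining darts of $U$. Call an owner *used* if its link lies in $I$ or in a successful switch. There are at most $\omega^6$ used owners. For each of them, $z_0(u)$ was at distance at least 3 from all earlier marked positions. The probability that a later marked position falls within distance 2 of one of these is $O(N\omega^6/n)=o(1)$.

Suppose this does not happen. Every requested position is a root position or is within distance 1 of some $z_0(v)$ with $v\in U$. So the three positions of a used owner occur in no other request. Since the owner is clean, its three requests were accepted.

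The root requests were accepted because the roots are distinct. Unless $\mathcal B$ occurs, the requests $(a,z_0(a))$ with $a\in V(M)$ were also accepted, because these vertices are clean and the requests preceded all probes. Therefore $\pi^{-1}(H)\subseteq G\cup F$. ∎

We will assemble plans from *routes*. A route is a sequence of distinct vertices $u_0,\dots,u_j$, with $j\ge1$, such that for each $i<j$ the vertex $u_i$ is clean and $u_{i+1}\in\Gamma(\hat u_i)$ for some $\hat u_i\in\{x_1(u_i),x_2(u_i)\}$. It yields the walk
$$u_0\,\hat u_0\,u_1\,\hat u_1\cdots u_j,$$
which alternates between links and edges of $G$. Each path from $s_j$ to a leaf of its initial tree is a route.

## 6. Case I

We extend the initial trees one after another. For the $j$th tree, start with the layer $\Lambda_j$ and probe all vertices of the current layer. A probe of $u$ *finds* those light vertices of $\Gamma(x_1(u))\cup\Gamma(x_2(u))$ that lie outside $T$ and have not been found before, in any tree. The next layer consists of the vertices found by clean vertices. Stop on reaching a layer of size at least $L\sqrt n$, which we leave unprobed for now, or after $L^4$ layers.

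In total at most $\omega\sqrt n\,L^{O(1)}$ vertices are found. They are light, so their mass is $o(\gamma)$. Also $\mu(T)=o(\gamma)$. We only ever probe these vertices and those of $T$, so $|U|\le N$.

By (3) and the assumption of Case I, each probe finds at least $1+3\gamma/2$ vertices in conditional expectation. By (4), whp every probed layer of size $s\ge n^{0.1}$ finds at least $(1+\gamma)s$ vertices. By (6), at most $4d\omega^7\le\gamma s/2$ of these are found by dirty vertices. So the layers grow by a factor of at least $1+\gamma/2$, and whp every tree reaches a layer $Y_j$ with $|Y_j|\ge L\sqrt n$.

For each $i\le b+R$, now probe all of $Y_{2i}$. We claim that whp, for every $i$, some clean $w\in Y_{2i}$ has $x_1(w)\in Y_{2i-1}$.

Any draw in $\bigcup_jY_j$ is exceptional, so whp at most $\omega^7$ vertices of this set are ever drawn. While that bound holds, consider the probe of a vertex $w\in Y_{2i}$ that has not been drawn. It succeeds if $x_1(w)$ is a previously undrawn vertex of $Y_{2i-1}$ and $x_2(w)$ occurs in no earlier request. This has conditional probability at least $L/(2\sqrt n)$. The probability that $L\sqrt n/2$ such attempts all fail is at most $e^{-L^2/4}$. A union bound over $i$ proves the claim.

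Follow the walk of the route from $s_{2i-1}$ to $x_1(w)$, then the link $x_1(w)w$, then the reversed walk of the route from $s_{2i}$ to $w$. This is an alternating path from $s_{2i-1}$ to $s_{2i}$ that begins and ends with links. It has at most $L^5$ links. All owners, over all $i$, are distinct.

* For $i\le b$, put its links in $I$. Put its edges of $G$ in $J$, together with $r_{2i-1}s_{2i-1}$ and $r_{2i}s_{2i}$.
* For $i>b$, close it into a switch using the edge $s_{2i-1}s_{2i}$.

With $M=\emptyset$, this is a plan. It is independent of the darts, so (★) holds. By Lemma 7, $G\cup F$ is whp Hamiltonian. This proves Theorem 3 in Case I.

## 7. Case II

Remove light vertices from the sets $\Gamma(x)$, one membership at a time, until the light vertices have total mass at most $\frac12-\gamma$. Denote the new sets by $\Gamma'(x)$ and the new mass by $\mu'$. The set $A$ is unchanged, and (3) holds for $\Gamma'$ and $\mu'$. We have
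$$\mu'(V\setminus A)\le\tfrac12-\gamma,\qquad\mu'(A)\ge d-\tfrac12-\gamma,\qquad\mu'(V)\ge d-3\gamma.\tag{7}$$
In this section, mass means $\mu'$.

Define a digraph $D$ on $V$ as follows. Each $u$ that is not an internal tree vertex has out-neighbourhood $(\Gamma'(x_1(u))\cup\Gamma'(x_2(u)))\setminus T$, and there are no other arcs. These out-neighbourhoods are independent and have size at most $2d$.

Probe all leaves and all vertices of $A\setminus T$. Then keep probing unprobed out-neighbours of probed vertices until there are none left. Thus no arc of $D$ leaves $U$.

Whp $|U|\le N$. Indeed, suppose this stage lasts for at least $s=\lfloor N/2\rfloor$ probes. Then the first $s$ probes produce at least $s-|A|-|T|>(1-\gamma)s$ light out-neighbours. By (3) and (7), the conditional mean per probe is at most $1-2\gamma$. So this event has probability $o(1)$, by the upper-tail form of (4).

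The searches in the next two proofs serve only to analyse $D$. They make no requests.

**Lemma 8.** Whp the following holds for every $j\le2b$ and every $W\subseteq V$ with $|W|\le\omega^8$. At least $m_0$ vertices of $A\setminus T$ are reachable from $\Lambda_j\setminus W$ by paths of length at most $L^4$ in $D-W$.

*Proof.* Fix $j$ and $W$. Run breadth-first search in $D-W$ from $\Lambda_j\setminus W$, examining one out-neighbourhood at a time. Stop when $m_0$ heavy vertices outside $T$ have been found, or when $s_*=\lceil m/\gamma\rceil$ vertices have been examined.

Before the search stops, the light vertices found have mass at most $2ds_*/(\omega^2\sqrt n)=o(\gamma)$. The set $T\cup W$ also has mass $o(\gamma)$. By (2), the heavy vertices found have mass at most $d-\frac12-9\gamma$.

So by (7), the vertices still available have mass at least $\frac12+5\gamma$, and the heavy ones among them have mass at least $7\gamma$. By (3), each examination finds in conditional expectation at least $1+9\gamma$ new vertices, and at least $13\gamma$ new heavy vertices.

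The first layer has size at least $n^{0.1}/2$. By (4), except with probability at most $\exp(-n^{0.09})$, both of the following hold:

* each completed layer produces a next layer at least $1+\gamma$ times as large;
* if $s_*$ vertices are examined, then at least $\gamma s_*\ge m_0$ heavy vertices are found.

In that event the search stops within $L^4$ layers, having found $m_0$ heavy vertices. There are only $\exp(n^{o(1)})$ choices of $(j,W)$, so a union bound completes the proof. ∎

The next proof uses a queue argument in the spirit of Krivelevich and Sudakov [8].

**Lemma 9.** Whp, for every $W\subseteq V$ with $|W|\le\sqrt n/\omega$, the digraph $D[U\setminus(T\cup W)]$ contains a directed cycle.

*Proof.* Put $s=\lceil\sqrt n/L^{10}\rceil$. Fix $W$ and a vertex $v\notin T\cup W$. Search $D-(T\cup W)$ from $v$ for $3ds$ examinations. Whenever all vertices found have been examined, restart at a new vertex of $A\setminus(T\cup W)$.

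At most $O(d^2s)=O(\sqrt n/L^6)$ vertices are found. Since $|A|\ge\mu'(A)/\beta\ge\sqrt n/(6L^2)$, a restart is always possible. The vertices found, together with $T\cup W$, have mass $o(1)$. So each examination finds at least $1.9$ new vertices in conditional expectation.

By (4), except with probability at most $n\exp(-s/L^9)$, the first $i$ examinations find more than $i$ vertices for every $i\in[s,3ds]$. There are $\exp(O(L\sqrt n/\omega))$ choices of $(v,W)$, so whp this holds for all of them.

Assume this, and fix $W$. Let $\rho(v)$ be the number of vertices reachable from $v$ in $D-(T\cup W)$, including $v$. We have two consequences.

* No vertex $v$ has $\rho(v)\in[s,3ds]$, since its search would run out of vertices after exactly $\rho(v)$ examinations.
* Some $a\in A\setminus(T\cup W)$ has $\rho(a)\ge s$. To see this, start a search in $A$ and let $a$ be its last starting vertex. Fewer than $s$ examinations precede that of $a$, and all vertices examined afterwards are reachable from $a$.

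The vertices reachable from $a$ lie in $U\setminus(T\cup W)$. Suppose they induce an acyclic digraph. Then one of them, say $v$, has $\rho(v)\ge s$ while all its out-neighbours have $\rho<s$. This gives $s\le\rho(v)\le1+2ds\le3ds$, a contradiction. ∎

Now condition on all the variables $r_j$ and $x_i(u)$. We may assume $|U|\le N$, together with (6) and the conclusions of Lemmas 8 and 9. We may also assume that $D$ has at most $\omega$ loops, since the expected number is at most $2\mu'(V)\le2d$. The darts are still independent and uniform.

### Choosing $M$

A *$j$-route* is a route of clean vertices that descends the $j$th initial tree from $s_j$ to a leaf, and then follows at most $L^4$ arcs of $D$ to a vertex of $A\setminus T$. For $i=1,\dots,k$ in turn, we try to choose a $(2i-1)$-route and a $2i$-route.

At stage $i$, call a pair $\{a,a'\}$ *admissible* if it is the pair of last vertices of two such routes that are disjoint from each other and from all routes chosen earlier.

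There are at least $m_0^2/2$ admissible pairs. Indeed, apply Lemma 8 with $W$ consisting of the dirty vertices and the earlier routes. This gives $m_0$ choices of $a$. For each of them, fix a route to $a$, add it to $W$, and apply Lemma 8 again to obtain $m_0$ choices of $a'$.

We *test* previously untested admissible pairs one at a time, asking whether $z_0(a)z_0(a')\in E(F^*)$. On a positive answer, add the pair to $M$, keep its two routes, and go to the next stage. We allow $Q=\lfloor m_0^2/2\rfloor$ tests in total, so an untested admissible pair is always available. All choices follow a fixed deterministic rule.

Property (★) holds throughout, with $\mathcal H$ recording the answers so far. Indeed, if $u\notin V(M)$, then every test involving $u$ was negative. Given the other darts, each such test excludes four values of $z(u)$, and there are at most $|A|\le N$ such tests.

Consider the next pair $\{a,a'\}$ to be tested. By (★) for $a'$, with conditional probability at least $1-n^{-1/3}$, no $a''\in A\setminus\{a,a'\}$ has $z_0(a'')$ within distance 2 of $z_0(a')$. This event is determined by the darts other than $z(a)$. When it holds, none of the four darts starting at a neighbour of $z_0(a')$ is excluded for $z(a)$. So the test is positive with conditional probability at least
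$$\eta:=(1-n^{-1/3})\frac2n.$$

Hence we complete all $k$ stages with probability at least $\mathbb P(\mathrm{Bin}(Q,\eta)\ge k)$. We have $Q\eta=(1-O(\gamma))\lambda$. The standard bounds
$$d_{\rm TV}\big(\mathrm{Bin}(Q,\eta),\mathrm{Po}(Q\eta)\big)\le Q\eta^2=o(1)$$
and
$$d_{\rm TV}\big(\mathrm{Po}(Q\eta),\mathrm{Po}(\lambda)\big)\le\big|\sqrt{Q\eta}-\sqrt\lambda\big|=O(\gamma\sqrt\lambda)=o(1)$$
show that this probability is at least
$$\mathbb P(\mathrm{Po}(\lambda)\ge k)-o(1).\tag{8}$$

### Completing the plan

Suppose all stages are completed. Let $I$ consist of the links in the walks of the $2k$ chosen routes. Let $J$ consist of the edges of $G$ in these walks, together with the edges $r_js_j$. Then $|I|+|M|=O(L^6)$, and items 1 and 2 in the definition of a plan hold.

It remains to find the switches. Let $W_0$ consist of the dirty vertices, the vertices with loops, and the vertices of the chosen routes. Then $|W_0|\le\omega^8$. Take a maximal family of disjoint directed cycles of length at most $\ell$ in $D[U\setminus(T\cup W_0)]$.

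Suppose this family has fewer than $R$ members. Delete $W_0$ and these cycles, and apply Lemma 6 to what remains. This makes $D[U\setminus T]$ acyclic after deleting at most
$$\omega^8+R\ell+15L^2N/\ell=O(L^2\sqrt n/\omega^2)<\sqrt n/\omega$$
vertices in total, contradicting Lemma 9.

So there are $R$ such cycles. Each has the form $u_1\to\dots\to u_j\to u_1$, with $j\ge2$ and all vertices clean. It gives a switch $u_1\hat u_1\dots u_j\hat u_j$, where $\hat u_i\in\{x_1(u_i),x_2(u_i)\}$ is chosen so that $u_{i+1}\in\Gamma'(\hat u_i)$. Choosing these cycles reveals nothing more about the darts, so (★) still holds.

We have therefore found a plan with probability at least (8). Lemma 7 and $\mathbb P(\mathcal B)=o(1)$ now give
$$\mathbb P(G\cup F\text{ is Hamiltonian})\ge\mathbb P(\mathrm{Po}(\lambda)\ge k)-o(1).$$
This proves Theorem 3, and with it Theorems 1 and 2. ∎
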